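\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the gluing distance of amalgamated 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_1$ and $M_2$ be simple 3--manifolds with connected boundary of genus $h$. We find a curve in each $\partial M_i$ such that, whenever a gluing map puts the two curves at distance more than $100\bigl(h+\log_2(g(M_1)+g(M_2))\bigr)$, every minimal Heegaard splitting of the glued manifold is an amalgamation. For $h\ge 2$ we show by examples that this bound is optimal up to the constant factor. In particular, no bound depends on $h$ alone.
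\end{abstract}

\maketitle

\section{Introduction}

Suppose a closed 3--manifold $M$ is cut into two pieces $M_1$ and $M_2$ by an incompressible surface $F$. Heegaard splittings of the pieces can be amalgamated to a splitting of $M$ \cite{Sc1}, so the Heegaard genus satisfies $g(M)\le g(M_1)+g(M_2)-g(F)$. The two sides can differ by an arbitrary amount \cite{KQRW,SW}.

Lackenby \cite{La} proved that equality holds if the pieces are simple (irreducible, $\partial$--irreducible, atoroidal and anannular) and are glued by a high power of a pseudo-Anosov map. Souto \cite{So} and Li \cite{L1} showed that it is enough for the gluing map to have large distance in the curve complex of $F$. Li \cite{L2} later removed the hypothesis that the pieces are simple. His bound on the distance is quadratic in the Heegaard genus and in the Euler characteristics of auxiliary essential surfaces in the pieces. Bachman, Derby-Talbot and Sedgwick \cite[Proposition 6.1]{BDS}, building on \cite{B}, give a bound that is linear in the Heegaard genus, with a coefficient that depends on the pieces.

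In this paper we determine how large the distance has to be, up to a universal factor. Call a compact orientable irreducible 3--manifold \emph{admissible} if its boundary is nonempty, connected and incompressible and it is not an $I$--bundle. A simple manifold with connected boundary of positive genus is admissible. In Section~\ref{Scurve} we choose a curve $c(X)\subset\partial X$ for each admissible $X$.

\begin{theorem}\label{Tmain}
Let $M_1$ and $M_2$ be admissible with boundary of genus $h\ge1$, let $G=g(M_1)+g(M_2)$, and let $r\ge0$ be an integer. If a homeomorphism $\phi\colon\partial M_1\to\partial M_2$ satisfies
\[
d\bigl(\phi(c(M_1)),c(M_2)\bigr)>100\,(h+r+\log_2G),
\]
then
\begin{enumerate}
\item every Heegaard splitting of $M_1\cup_\phi M_2$ of genus at most $G-h+r$ is an amalgamation of splittings of $M_1$ and $M_2$,
\item $g(M_1\cup_\phi M_2)=g(M_1)+g(M_2)-h$.
\end{enumerate}
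\end{theorem}

For minimal splittings one takes $r=0$. The bound then depends on the pieces only through $h$ and the logarithm of their Heegaard genera. It is natural to hope that one of these two terms can be dropped. Neither can, even if one allows arbitrary finite sets of curves as in \cite{L1}.

\begin{theorem}\label{Tex}
For all integers $h\ge2$ and $L\ge1$ there are simple manifolds $M_1$ and $M_2$, with connected boundary of genus $h$ and with $g(M_1)+g(M_2)\le 2\cdot4^L+4h-4$, that have the following property. For any nonempty finite sets of curves $\mathcal C_i\subset\partial M_i$ there is a gluing map $\phi$ with
\[
d(\phi(\mathcal C_1),\mathcal C_2)\ge L\qquad\text{and}\qquad g(M_1\cup_\phi M_2)<g(M_1)+g(M_2)-h.
\]
If $L\le h-3$, one may take $g(M_1)+g(M_2)=4h$.
\end{theorem}

Let $N(h,n)$ be the least number with the following property: any two simple manifolds with connected boundary of genus $h$ and $g(M_1)+g(M_2)\le n$ have nonempty finite sets of curves $\mathcal C_i$ such that the genus formula holds whenever $d(\phi(\mathcal C_1),\mathcal C_2)>N(h,n)$. The two theorems give the order of this function.

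\begin{corollary}
For $h\ge2$ and $n\ge4h+4$,
\[
\max\Bigl\{h-3,\ \Bigl\lfloor\log_4\frac{n-4h+4}{2}\Bigr\rfloor\Bigr\}\le N(h,n)\le100\,(h+\log_2n).
\]
So $N(h,n)$ is comparable to $h+\log n$, with universal constants.
\end{corollary}

We do not determine the best constants, and we do not treat pieces with compressible boundary, which are allowed in \cite{L2}.

The earlier proofs show that a surface which crosses $F$ must have large genus. We show instead that a splitting which crosses $F$ for a long distance wastes handles, unless the number of its intersection curves with $F$ changes exponentially along the way. This is done in Sections~\ref{Sinter} and~\ref{Scount}, using Li's sequences of $\partial$--compressions \cite{L1} and the cutting arguments of Scharlemann and Schultens \cite{SS,Sc2}. The auxiliary surfaces of \cite{L2} are removed in Sections~\ref{Stight} and~\ref{Scurve} by comparing two strongly irreducible surfaces directly. The examples of Section~\ref{Sex} show that the exponential behavior does occur.

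Throughout, $X|Q$ denotes $X$ cut open along $Q$, and $\log=\log_2$. We write $d$ for distance in the curve complex, which is the Farey graph for a torus. The distance between two sets is the least distance between their elements. We use Hempel's inequality \cite[Lemma 2.1]{H}: two curves that meet in at most $n$ points, $n\ge1$, have distance at most $2+2\log n$.

\section{Tight surfaces}\label{Stight}

In this section $X$ is a compact orientable irreducible 3--manifold whose boundary is incompressible or empty. The surface $Q\subset X$ is properly embedded, transversely oriented and possibly disconnected, and the curves of $\partial Q$ are essential in $\partial X$.

\begin{definition}
An essential closed curve or arc $\gamma\subset Q$ is \emph{positive} if there is a compressing or $\partial$--compressing disk $D$ with $D\cap Q=\gamma$ that leaves $Q$ on the positive side. \emph{Negative} is defined likewise, and \emph{signed} means positive or negative. We call $Q$ \emph{tight} if either
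\begin{enumerate}
\item $Q$ has no signed closed curve or arc, or
\item $Q$ has closed curves of both signs, and no positive curve or arc can be isotoped off a negative one.
\end{enumerate}
\end{definition}

In the language of \cite{BSS,L1}, a tight surface is essential, or strongly irreducible and $\partial$--strongly irreducible. We will use three observations.

First, signs are detected by homotopy. If an essential simple closed curve on the positive side of $Q$ is null-homotopic in $X|Q$, it is positive by Dehn's lemma. Similarly, an essential simple arc on that side is positive if it is homotopic in $X|Q$, rel endpoints, into $\partial X|\partial Q$. To see this, double $X|Q$ along the incompressible surface $\partial X|\partial Q$, apply Dehn's lemma to the doubled arc, and remove the circles in which the disk meets that surface.

Second, let $\Delta$ be a disk transverse to $Q$ whose boundary is an essential closed curve $\gamma\subset Q$, or an essential arc $\gamma\subset Q$ together with an arc of $\partial X$. If all other components of $\Delta\cap Q$ are trivial in $Q$, then $\gamma$ is signed. Indeed, replacing the subdisks of $\Delta$ cut off by these components with subdisks of $Q$ gives a homotopy as above.

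Third, let $Q$ be tight with a positive compressing disk $E$, and let $Z$ be a surface. An isotopy supported near $E$ shrinks $E$ until it misses $Z$. After this, no component of $Q\cap Z$ is negative. The same holds with the signs exchanged.

The next lemma is the usual sweepout argument.

\begin{lemma}\label{Lswitch}
Let $Q$ be tight and let $Z\subset X$ be a compact two-sided surface. Let $Q_s$, $0\le s\le1$, be a generic isotopy of $Q$ that is fixed near $\partial X\cup\partial Z$. Suppose $Q_0\cap Z$ has no negative component and $Q_1\cap Z$ has no positive component. Then some $Q_s$ is transverse to $Z$ and meets it in no signed component.
\end{lemma}

\begin{proof}
Finitely many tangencies divide $[0,1]$ into intervals, and on each interval $Q_s\cap Z$ is constant up to isotopy. The intersections just before and just after a tangency are isotopic in $Q$ to two different level sets of the signed distance to $Z$, so they can be made disjoint. Hence an interval with a positive component is neither equal nor adjacent to an interval with a negative component. The first interval has no negative component and the last has no positive one, so some interval has neither.
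\end{proof}

We need a version for arcs of Scharlemann's no nesting lemma \cite[Lemma 2.2]{S}.

\begin{lemma}\label{Lnest}
Let $Q$ be tight and let $\alpha\subset Q$ be an essential arc. Suppose $\alpha$ and an arc of $\partial X$ bound an embedded disk $D\subset X$ that is transverse to $Q$ along $\alpha$. Then $\alpha$ is signed.
\end{lemma}

\begin{proof}
Make $D$ transverse to $Q$. The components of $D\cap Q$, including $\alpha$, are disjoint, so by symmetry we may assume none is negative. Extend or trim $D$ slightly, so that $\alpha$ is replaced by a parallel arc $\alpha^+$ on the positive side of $Q$. The new disk $D^+$ still meets $Q$ in no negative component.

If $Q$ has a negative compressing disk, we may assume it misses $\alpha^+$. Shrink it off $D^+$, apply Lemma~\ref{Lswitch}, and pull $D^+$ back by the isotopy. So in either case of the definition we may assume that $D^+\cap Q$ has no signed component.

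By the second observation, applied to an innermost essential component on the side away from $\alpha^+$, all components of $D^+\cap Q$ are trivial in $Q$. Replacing the subdisks they cut off with subdisks of $Q$, we see that $\alpha^+$ is homotopic in $X|Q$ into $\partial X|\partial Q$. So $\alpha$ is positive.
\end{proof}

\section{Boundary curves}\label{Scurve}

Now let $X$ be admissible. If $X$ contains an essential annulus, let $Q'=Q_0'$ be one. Otherwise, among all components with nonempty boundary of tight surfaces, choose one of largest Euler characteristic, and call it $Q_0'\subset Q'$. Define $c(X)$ to be a component of $\partial Q_0'$. (If there were no such surface, any curve would do.)

\begin{proposition}\label{Pcurve}
Let $Q_0$ be a component of a tight surface $Q\subset X$, and let $m\ge\max\{1,-\chi(Q_0)\}$ be an integer. Then every curve of $\partial Q_0$ is within distance $16+4\log m$ of $c(X)$.
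\end{proposition}

When $Q'$ is essential, the count of parallel arcs below is that of Li \cite{L2}; see also \cite{B}. To allow both surfaces to be compressible we use a two-parameter argument in the manner of Rubinstein and Scharlemann \cite{RS}.

Isotope $\partial Q$ and $\partial Q'$ to meet minimally. Call a component of $Q\cap Q'$ \emph{regular} if it contains no tangency.

\begin{lemma}\label{Ltwo}
After an isotopy rel boundary, $Q$ and $Q'$ have at most two tangencies, each with at most four branches, and no regular arc of $Q\cap Q'$ is signed in $Q$ or in $Q'$.
\end{lemma}

\begin{proof}
Choose compressing disks of both signs for each of $Q$ and $Q'$ that has them. Choose small disjoint balls $U$ and $U'$ away from the surfaces and the disks. Let $Q_s$, $0\le s\le1$, be induced by an ambient isotopy fixed on $U'$ and near $\partial X$, such that the positive disk lies in $U$ when $s=0$ and the negative disk lies in $U$ when $s=1$. If $Q$ is incompressible, let $Q_s=Q$. Define $Q'_t$ in the same way with $U$ and $U'$ exchanged. Thus $Q_s$ always misses $U'$, and $Q_t'$ always misses $U$. Perturb the two-parameter family to be generic. Then every parameter $(s,t)$ has at most two tangencies, each a center, a saddle or a birth--death point.

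Let $A^+$ be the set of $(s,t)$ for which some regular arc is positive in $Q_s$, and define $A^-$ similarly. These sets are open, and they are disjoint because $Q$ is tight. The side $s=0$ of the square misses $A^-$, and the side $s=1$ misses $A^+$. So the continuous function
\[
\operatorname{dist}\bigl(\,\cdot\,,[0,1]^2-A^+\bigr)-\operatorname{dist}\bigl(\,\cdot\,,[0,1]^2-A^-\bigr)
\]
is nonnegative for $s=0$, is nonpositive for $s=1$, and vanishes exactly outside $A^+\cup A^-$. There is a similar function for $Q'$ and the sides $t=0,1$. By the Poincar\'e--Miranda theorem the two functions have a common zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pcurve}]
Use the position of Lemma~\ref{Ltwo}. Since the boundaries meet minimally, no arc of $\partial Q$ joining two different points of $\partial Q\cap\partial Q'$ is homotopic rel endpoints to an arc of $\partial Q'$. This holds in $\partial X$, and hence in $X$. So no regular arc is trivial in both surfaces. If a regular arc were trivial in just one, it would be signed in the other by Lemma~\ref{Lnest}. Therefore every regular arc is essential in both.

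Let $n$ be the number of regular arcs in $Q_0\cap Q_0'$. The components that are not regular have at most $8$ endpoints. If $n\le3m(9m+2)$, then
\[
|\partial Q_0\cap\partial Q_0'|\le54m^2+12m+8<2^7m^2,
\]
and the proposition follows from Hempel's inequality.

Suppose $n>3m(9m+2)$. Since $-\chi(Q_0')\le m$, the arcs fall into at most $3m$ parallelism classes in each of $Q_0$ and $Q_0'$. Some class in $Q_0'$ contains three disjoint groups of $3m+1$ consecutive arcs, and one of these groups spans a rectangle with no tangency. Two arcs $\alpha_1,\alpha_2$ of this group are parallel in $Q_0$; choose them as close as possible in $Q_0'$. They cut off rectangles $R\subset Q_0$ and $R'\subset Q_0'$.

An arc of $R\cap R'$ is essential, so it is parallel to $\alpha_1$ in both surfaces. By our choice, it is $\alpha_1$ or $\alpha_2$. After we remove the circles of $R\cap R'$ by disk exchanges, $A=R\cup R'$ is an embedded annulus or M\"obius band. Its boundary can be isotoped to meet $\partial Q_0$ in at most $2(3m+1)\le8m$ points.

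If $A$ is an annulus, its boundary curves are essential by the first paragraph. Suppose $A$ is $\partial$--parallel. Then $\alpha_1$ and an arc of $\partial X$ bound a disk in the region of parallelism, and this disk can be taken transverse to $Q$ along $\alpha_1$. By Lemma~\ref{Lnest} the arc $\alpha_1$ is signed, a contradiction. So $A$ is essential. If $A$ is a M\"obius band, the frontier of its neighborhood is an essential annulus, since $X$ contains no projective plane and is not a solid torus.

In both cases $X$ has an essential annulus with a boundary curve within $2+2\log8m$ of every curve of $\partial Q_0$. In particular $c(X)$ is a boundary curve of an essential annulus. As $X$ is not an $I$--bundle, the set of such curves has diameter at most $2$ \cite[Lemma 3.2]{L2}. The proposition follows.
\end{proof}

\section{Intersection with $F$}\label{Sinter}

Let $M=M_1\cup_\phi M_2$ be as in Theorem~\ref{Tmain}. It is irreducible, and the gluing surface $F$ is incompressible. View $c_i=c(M_i)$ as curves in $F$, and put $\ell=\log(G+r)$. In this section and the next, $S$ is an irreducible Heegaard surface of genus $g\le G-h+r$ that is \emph{not} an amalgamation along $F$. Our aim is to bound $d(c_1,c_2)$.

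We untelescope $S$ \cite{CG,ST}. This gives a closed incompressible surface $T$, possibly empty, which cuts $M$ into blocks. Each block has a strongly irreducible splitting $V_j\cup W_j$ into nontrivial compression bodies. Each component of $T$ lies in $\partial_-W_i$ and $\partial_-V_j$ for some $i<j$, and amalgamating the splittings of the blocks gives $S$. Let $H$ be the union of the surfaces $\partial_+V_j$, and let $\Sigma=T\cup H$. The components of $\Sigma$ have genus at most $g$, those of $H$ have genus at least $2$, and
\[
\chi(T)-\chi(H)=2g-2 .
\]
Since $S$ is not an amalgamation along $F$, no component of $T$ is isotopic to $F$.

Next we choose a submanifold $Y\subset M$ and a component $P$ of $\Sigma$. Isotope $F$ to meet $T$ minimally.
\begin{itemize}
\item If $F\cap T\ne\emptyset$, let $Y=M$ and let $P$ be a component of $T$ that meets $F$. The usual product region argument \cite[Proposition 5.4]{W} shows that $F$ cannot be isotoped off $P$.
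\item If $F\cap T=\emptyset$, let $Y$ be the block containing $F$ and let $P$ be its Heegaard surface. A closed incompressible surface in a compression body is parallel to a component of $\partial_-$, so $F$ cannot be isotoped off $P$ in $Y$.
\end{itemize}
In both cases $P$ is tight in $Y$. A \emph{copy} of $F$ is a surface isotopic to $F$ in $Y$. We regard curves on a copy $F'$ as curves on $F$, and we write $M_i(F')$ for the side of $F'$ corresponding to $M_i$. Disjoint copies are parallel, and we list them in order from $M_1$ to $M_2$.

\begin{lemma}\label{Lchain}
There is a sequence of disjoint copies of $F$, each meeting $P$ in essential curves, such that
\begin{enumerate}
\item the curves of $P$ on the first copy are within $20+4\ell$ of $c_1$, and those on the last copy are within $20+4\ell$ of $c_2$,
\item the curves of $P$ on consecutive copies can be made disjoint in $F$, except for at most one pair of copies, where any two of the curves have distance at most $6$.
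\end{enumerate}
\end{lemma}

\begin{proof}
Say that a copy $F'$ is \emph{balanced on side $i$} if the closed signed curves of $P$ that lie in $M_i(F')$ include both signs or neither. We first find two nearby copies $F^1$ and $F^2$, with $F^i$ balanced on side $i$, whose curves are disjoint in $F$. This is essentially \cite[Lemma 3.3]{BSS}. If $P$ is incompressible, any two nearby transverse copies will do.

Otherwise, take a generic isotopy $P_s$ in $Y$ that starts with a positive disk shrunk off $F$ and ends with a negative disk shrunk off $F$. Let $A^\pm$ be the open set of times at which some curve of that sign in $P_s$ misses $F$. If $A^+\cap A^-\ne\emptyset$, choose a transverse time in this intersection. Curves of opposite signs intersect, so one side of $F$ contains both signs and the other contains neither. If $A^+\cap A^-=\emptyset$, choose a time in neither set. There is then at most one tangency, and neither side contains a signed curve. In both cases let $F^1$ and $F^2$ be transverse copies just to either side of $F$. Note that at most one of the sides $M_i(F^i)$ contains signed curves.

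A curve of $P\cap F^i$ that is trivial in $F^i$ is trivial in $P$. Otherwise an innermost offending curve is signed and is peripheral in $P\cap M_i(F^i)$, which contradicts either form of balance. So we may remove all trivial curves by an isotopy of $F^1\cup F^2$. This does not affect balance or the essential curves.

We now move $F'=F^i$ into side $i$ by $\partial$--compressions, following \cite[Section 3]{L1}. Put $X=Y\cap M_i(F')$ and $Q=P\cap X$. Since $F'$ is incompressible and $P\cap F'$ is essential, the closed signed curves of $Q$ are exactly those of $P$ that lie in $Q$. If $Q$ is not tight in $X$, one of the following applies.

\emph{Case 1: $Q$ has no closed signed curve.} Then $Q$ has a signed arc, and we $\partial$--compress along it.

\emph{Case 2: a signed arc $\alpha$ misses a closed curve of the opposite sign.} We $\partial$--compress along $\alpha$. Some closed curve with the same sign as $\alpha$ also misses $\alpha$: surger a compressing disk along outermost arcs of its intersection with the $\partial$--compressing disk. So both signs survive.

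\emph{Case 3: neither case applies.} Then there are disjoint arcs $\alpha$ and $\alpha'$ of opposite signs, and we $\partial$--compress along both. As Case 2 does not apply, no closed signed curve survives.

In each case, pushing $F'$ into $X$ and across the disks gives a disjoint copy that is balanced on side $i$. The new surface $Q$ is the old one cut along one or two essential arcs. The complement of $Q$ in $P$ only gains bands, so it has no disk component. Hence, arguing as before, every new trivial curve bounds a disk component of $Q$. We remove these disks by pushing the copy further in.

The pair consisting of $-\chi(Q)$ and the number of components of $Q$ decreases lexicographically at each step. So the process ends with $Q$ tight in $X$. Disks can be surgered off the closed incompressible surface $\partial Y$, so $Q$ is also tight in $M_i(F')\cong M_i$. Its components have $-\chi\le2g-2\le2(G+r)$, and Proposition~\ref{Pcurve} gives (1).

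In Cases 1 and 2 the old and new curves can be made disjoint. In Case 3 they meet in at most four points, so any two have distance at most $6$. Case 3 occurs at most once in all. This gives (2).
\end{proof}

\begin{lemma}\label{Lcopies}
After an isotopy of $\Sigma$, there are disjoint copies $F_0,\dots,F_k$ of $F$ such that
\begin{enumerate}
\item each $F_i$ meets $P$, and all curves of $F_i\cap\Sigma$ are essential in both surfaces,
\item each component of $F_i|\Sigma$ meets $H$,
\item each component of the part of $\Sigma$ between consecutive copies, other than a closed component of $T$, has negative Euler characteristic,
\item $d(c_1,c_2)\le3k+47+8\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a copy $F'$ from Lemma~\ref{Lchain}, put $f(F')=d(c_1,P\cap F')$. Let $F_0$ be the first copy, and let $F_{i+1}$ be the first copy after $F_i$ with $f\ge f(F_i)+3$, as long as there is one. Each increment equals $3$, except possibly one that is at most $8$. The last copy of Lemma~\ref{Lchain} has $f\le f(F_k)+2$. So
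\[
d(c_1,c_2)\le2(20+4\ell)+3k+7,
\]
which is (4).

Let $\mathcal F=\bigcup F_i$. If $P\subset H$, then $\Sigma\cap\mathcal F=P\cap\mathcal F$ and (1) holds. If $P\subset T$, first remove the trivial curves of $T\cap\mathcal F$, keeping $P$ fixed. Then apply Lemma~\ref{Lswitch} in each block, shrinking disks of the two signs off $\mathcal F$, so that $H\cap\mathcal F$ has no signed curve. Now a curve of $H\cap\mathcal F$ that is trivial in $\mathcal F$ is trivial in $H$. We remove such curves within the block, and (1) holds.

Every curve $z$ of $\Sigma\cap F_i$ satisfies $|d(c_1,z)-f(F_i)|\le1$. Hence no curve on $F_i$ is isotopic to a curve on $F_{i+1}$. The two moves below only delete intersection curves, so they preserve this property and (1).

If a component of $\mathcal F|\Sigma$ has all its boundary in $T$, it is parallel into $T$ within its compression body. Push an innermost such component across $T$. If a component of $\Sigma$ between consecutive copies is an annulus, both its boundary curves lie on the same copy, so it is parallel into that copy. Push the copy across it. When neither move is possible, (2) and (3) hold.
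\end{proof}

\section{A count of handles}\label{Scount}

Keep the copies of Lemma~\ref{Lcopies}. Put $x=-\chi(F)=2h-2$. Let $e_i$ be the number of components of $F_i|\Sigma$ that miss $T$. For $a\le b$, let $N_{ab}$ be the product region between $F_a$ and $F_b$. For a region $R$ bounded by copies, put
\[
w(R)=\chi(T\cap R)-\chi(H\cap R),\qquad w_{ab}=w(N_{ab}).
\]
The function $w$ is additive, and $w(M)=2g-2$.

Cut one of the compression bodies $V_j$, $W_j$ along some of the copies, and let $Z$ be a resulting \emph{piece}. Then $Z$ is obtained from $(Z\cap T)\times I$ by adding 0-- and 1--handles; see \cite{Sc2}. Indeed, the cutting surface is incompressible and each of its components meets $\partial_+$. So $\partial$--compressions at $\partial_+$ reduce it to disks and vertical annuli, and undoing a $\partial$--compression adds a 1--handle to the cut-open manifold. In particular $H_2(Z,Z\cap T)=0$. The number of 1--handles minus the number of 0--handles is
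\begin{equation}\label{Ej}
j(Z)=\chi(Z\cap T)-\chi(Z)=\tfrac12\bigl(\chi(Z\cap T)-\chi(Z\cap H)-\chi(\partial_FZ)\bigr),
\end{equation}
where $\partial_FZ$ is the part of $\partial Z$ on the cutting copies. No piece is a ball, so $j(Z)\ge0$.

Summing \eqref{Ej} over the pieces in $M_1(F_a)$ gives $w(M_1(F_a))\ge-x/2$, and likewise for $M_2(F_b)$. Hence
\begin{equation}\label{Etotal}
w_{ab}\le2g-2+x.
\end{equation}

We need three more inequalities. The first uses the fact that $S$ has nearly minimal genus. Its proof adapts Schultens' construction \cite{Sc2} of splittings of the two sides.

\begin{lemma}\label{Lwaste}
For $a\le b$, we have $w_{ab}\le2x+2r+e_a+e_b$.
\end{lemma}

\begin{proof}
Let $R=M_1(F_a)$. Write $x=x_V+x_W$ and $e_a=e_V+e_W$ for the contributions of the parts of $F_a$ in $\bigcup V_j$ and in $\bigcup W_j$. We build $R$ from handles by adding its parts in $V_1,W_1,V_2,W_2,\dots$ in turn.

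The parts in the $V_j$ consist of 0-- and 1--handles. By \eqref{Ej} their net number of 1--handles is $\frac12(w(R)+x_V)$.

To add the part in $W_j$, first attach a collar of each component $E$ of $F_a\cap W_j$ along the collar of $E\cap H$, which is nonempty. This takes $-\chi(E)$ 1--handles if $E$ meets $T$. Otherwise it takes $1-\chi(E)$ 1--handles and a 2--handle. The rest of $W_j\cap R$ is then attached by 2-- and 3--handles, dual to the handles of its pieces.

The Heegaard genus is at most one more than the number of 1--handles minus the number of 0--handles. So
\[
g(M_1)\le1+\tfrac12\bigl(w(R)+x_V\bigr)+x_W+e_W .
\]
Turning the decomposition upside down gives the same inequality with $V$ and $W$ exchanged. The average of the two is
\[
g(M_1)\le1+\tfrac12w(R)+\tfrac34x+\tfrac12e_a.
\]
Adding the corresponding inequality for $M_2(F_b)$ gives
\[
G\le g+1-\tfrac12w_{ab}+\tfrac32x+\tfrac12(e_a+e_b).
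\]
The lemma follows from $g\le G-h+r=G-\frac12x-1+r$.
\end{proof}

The second inequality is a homological form of the count of annuli in \cite{SS}, applied to many copies at once.

\begin{lemma}\label{Lhom}
For $a<b$, we have $\sum_{a<i<b}(e_i-x)\le2w_{ab}+2x$.
\end{lemma}

\begin{proof}
Let $U$ be one of the compression bodies, and put $U'=U\cap N_{ab}$. Let $E$ be the intersection of $U$ with $F_{a+1}\cup\dots\cup F_{b-1}$. Since $H_2(U',U'\cap T)=0$, the Mayer--Vietoris sequence shows that $H_1(E,E\cap T)$ injects into $\bigoplus_ZH_1(Z,Z\cap T)$, where $Z$ runs over the components of $U'|E$.

Sum the ranks over all $U$. By Lemma~\ref{Lcopies}(2), the copy $F_i$ contributes $x+e_i$ on the left. On the right, $Z$ contributes $j(Z)$ if it meets $T$, and $j(Z)+1$ if it does not. In the latter case $\partial Z$ contains a component of the part of $H$ between two copies, so $j(Z)\ge1$ by Lemma~\ref{Lcopies}(3). Thus $Z$ always contributes at most $2j(Z)$. By \eqref{Ej}, the sum of the $j(Z)$ is $w_{ab}+(b-a)x$. Therefore
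\[
\sum_{a<i<b}(x+e_i)\le2w_{ab}+2(b-a)x,
\]
which is the stated inequality.
\end{proof}

\begin{lemma}\label{Llength}
For $a\le b$, we have $b-a\le w_{ab}+2x$.
\end{lemma}

\begin{proof}
We may assume $a<b$. Write $N=N_{ab}$. For a compression body $U$, put
\[
\delta(U)=\chi(\partial_-U\cap N)-\chi(\partial_+U\cap N).
\]
By \eqref{Ej} and $j\ge0$, we have $\delta(U)\ge\chi(F_a\cap U)+\chi(F_b\cap U)$. These lower bounds are nonpositive, and their sum over all $U$ is $-2x$. Also $\sum_j\delta(V_j)=w_{ab}$.

Choose an initial segment of $V_1,W_1,V_2,\dots$ whose union $K$ has $P$ as a boundary component. Then
\[
-\chi(\partial K\cap N)=w_{ab}-\sum_{V_j\not\subset K}\delta(V_j)-\sum_{W_j\subset K}\delta(W_j)\le w_{ab}+2x .
\]
No component of $\partial K\cap N$ is a disk or a sphere. The surface $P$ meets every copy, so $-\chi(P\cap N)\ge b-a$ by Lemma~\ref{Lcopies}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
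Every Heegaard splitting of the irreducible manifold $M$ is obtained from an irreducible one by stabilizing, and a stabilization of an amalgamation is an amalgamation. So if (1) fails, there is a surface $S$ as in Section~\ref{Sinter}.

Call an index $i$ \emph{large} if $e_i>6(x+r)$, and put $u_i=e_i-x$. If $a<b$ are both large, Lemmas~\ref{Lwaste} and~\ref{Lhom} give
\[
\sum_{a<i<b}u_i\le2(u_a+u_b)+10x+4r\le3(u_a+u_b).
\]
Suppose the $2\rho+3$ consecutive indices centered at $i_0$ are all large, and put $\sigma_t=\sum_{|i-i_0|\le t}u_i$. The last inequality says that $\sigma_{t+1}\ge\frac43\sigma_t$ for $0\le t\le\rho$. Also $\sigma_0\ge1$. On the other hand, Lemma~\ref{Lhom}, \eqref{Etotal} and $2h\le G$ give
\[
\sigma_\rho\le4g-4+4x\le6(G+r).
\]
Hence $\rho\le(\ell+\log6)/\log\frac43$. So a run of consecutive large indices has length at most $5\ell+17$.

If some index is not large, let $a$ and $b$ be the first and last such indices. By Lemmas~\ref{Llength} and~\ref{Lwaste},
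\[
b-a\le4x+2r+e_a+e_b\le16x+14r .
\]
So in any case $k\le16x+14r+10\ell+34$. By Lemma~\ref{Lcopies}(4) and $\ell\le\log G+r$,
\[
d(c_1,c_2)\le96h+80r+38\log G+53\le100\,(h+r+\log G).
\]
This proves (1).

Amalgamating minimal splittings shows that $g(M)\le G-h$. So by (1) a minimal splitting of $M$ is an amalgamation, and every amalgamation has genus at least $G-h$. This proves (2).
\end{proof}

\begin{remark}
We do not give an algorithm to find $c(X)$. However, by Proposition~\ref{Pcurve} one may replace $c(M_i)$ with a boundary curve of any connected two-sided essential surface $\Omega_i\subset M_i$, as in \cite{L2}. This adds $16+4\log\max\{1,-\chi(\Omega_i)\}$ to the bound for each $i$. With these curves the bound can be computed from $\Omega_1$, $\Omega_2$ and any upper bound for $G$.
\end{remark}

\section{Examples}\label{Sex}

In this section $F$ has genus $h\ge2$, and the letters used in Sections~\ref{Sinter} and~\ref{Scount} are free again. The drop in genus will come from a familiar source: a splitting obtained by tubing, amalgamated with a primitive splitting, is stabilized; compare \cite{Mo,B}. The point is to arrange that this happens at curves that are far apart.

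\begin{definition}
Let $\partial X=F$ and let $B\subset F$ be a proper compact subsurface. Consider decompositions of $X$ along a properly embedded surface into two handlebodies $V$ and $W$ with $W\cap F=B$. Let $\kappa(B)$ be the least genus of $V$ in such a decomposition, or $\infty$ if there is none.
\end{definition}

Moving a neighborhood of an arc in $F$ from one handlebody to the other leaves the first a handlebody of the same genus and adds a 1--handle to the second. This gives the first two of the following rules.
\begin{enumerate}
\item[(a)] Attaching a band to $B$ does not increase $\kappa$.
\item[(b)] Cutting $B$ along an arc increases $\kappa$ by at most $1$.
\item[(c)] If $B$ is disconnected, deleting an annulus component increases $\kappa$ by at most $1$. To see this, cut the annulus into a disk and join the disk by a band to another component.
\item[(d)] Replacing two annulus components by one annulus around a band sum of their cores increases $\kappa$ by at most $1$. To see this, join them by a band and cut the resulting pair of pants along an arc.
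\item[(e)] If $B$ is a union of disks, then $g(X)\le\kappa(B)$. Indeed, $W$ together with a collar of $F$ is a compression body.
\end{enumerate}

To make our manifolds simple we use a relative form of an argument of Kobayashi \cite{K} and Hempel \cite{H}. A \emph{meridian} is the boundary of an essential disk.

\begin{lemma}\label{Lfar}
Let $W=R\times I$, where $R$ is a compact connected orientable surface with boundary and $\chi(R)<0$. Let $B\subset\operatorname{int}R\times\{0\}$ be empty, or an annulus, or a surface of positive genus with one boundary curve. If $B\ne\emptyset$, assume that $R$ is obtained from a neighborhood of $B$ by attaching bands, at least one to each boundary curve. Put $Y=\partial W-\operatorname{int}B$.

Then $Y$ has a pseudo-Anosov map $\psi$ with the following property. For each essential nonperipheral curve $c\subset Y$, each $q$, and all large $n$, every path of length at most $q$ in the curve complex of $\partial W$ from $\psi^n(c)$ to a meridian of $W$ contains a curve isotopic into $B$.
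\end{lemma}

\begin{proof}
Choose arcs that cut $R$ into hexagons. Their products with $I$ are disks, whose boundaries form a pants decomposition $\mathcal E$ of $\partial W$. The multicurve $\partial R\times\{\frac12\}$ lies in $Y$ and has no peripheral component. Its intersection numbers with $\mathcal E$ satisfy the strict triangle inequalities in every pair of pants. This is an open condition, so it also holds for the attracting lamination $\lambda$ of some pseudo-Anosov map $\psi$ of $Y$. Thus $\lambda$ contains an arc joining each two boundary curves of each pair of pants.

Fix a hyperbolic metric on $\partial W$. Say that a sequence of curves \emph{tends to $\lambda$} if every Hausdorff limit of their geodesics contains $\lambda$. The curves $\psi^n(c)$ tend to $\lambda$. Suppose $u_n$ tends to $\lambda$, and $v_n$ is disjoint from $u_n$ and not isotopic into $B$. Then a limit of the $v_n$ meets the interior of $Y$ and does not cross $\lambda$. Since $\lambda$ is minimal and fills $Y$, this limit contains $\lambda$. So $v_n$ tends to $\lambda$.

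If the lemma fails, induction along the paths gives a sequence of meridians tending to $\lambda$. One of them then contains an arc joining each two boundary curves of each pair of pants. But an outermost disk argument shows that a meridian crossing $\mathcal E$ contains an essential arc in some pair of pants with both ends on one boundary curve. Such an arc crosses the arc joining the other two boundary curves, a contradiction.
\end{proof}

\begin{lemma}\label{LM1}
Let $B\subset F$ be a union of $n$ disjoint essential annuli whose complementary components are planar. Then there is a simple manifold $X$ with $\partial X=F$, $g(X)=2n+h-1$ and $\kappa(B)\le g(X)-n$.
\end{lemma}

\begin{proof}
Note that $n\ge h$. Let $P$ be a connected planar surface with boundary $y=\partial B$. Form the closed orientable surfaces $P\cup(F-B)$ and $P\cup B$, of genus $n+h-1$ and $n$. The curves $y$ cut each of them into planar pieces, so each bounds a handlebody in which all curves of $y$ are meridians.

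Apply Lemma~\ref{Lfar} with the empty subsurface, using a power of $\psi$ that acts trivially on homology mod $2$. We obtain handlebodies $V$ and $W$, bounded by the two surfaces, in which each curve of $y$ is null-homologous mod $2$ and has distance more than $6$ from every meridian. Let $X=V\cup_PW$.

We have $\kappa(B)\le n+h-1$, and so $g(X)\le2n+h-1$ by (b) and (e). The curves $y$ generate $H_1(P)$. By the Mayer--Vietoris sequence,
\[
H_1(X;\mathbb Z/2)\cong H_1(V;\mathbb Z/2)\oplus H_1(W;\mathbb Z/2),
\]
which has rank $2n+h-1$. So $g(X)=2n+h-1$.

It remains to show that $X$ is simple. Every meridian of $V$ or $W$ meets $y$ in more than four points, and meets every essential curve that misses $y$. So $P$, $B$ and $F-B$ are incompressible in the handlebodies, $P$ is $\partial$--incompressible, and $X$ is irreducible.

Let $Z$ be a compressing disk for $F$ or, once such disks are excluded, an essential annulus or torus. Choose $Z$ to meet $P$ minimally. The usual innermost arguments show that all components of $Z\cap P$ are essential in both surfaces. A disk $Z$ would therefore miss $P$, which is impossible. So $P$ cuts $Z$ into rectangles or annuli. Each of these is boundary parallel in its handlebody, since a rectangle meets $y$ in only four points and an essential annulus would miss a meridian.

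A rectangle would be parallel into $P$, because its sides in $P$ are essential. This contradicts minimality. So each piece is an annulus, parallel to an annulus $A$ in $\partial V$ or $\partial W$, and $A$ cannot contain $P$. If $Z$ misses $P$, then $A\subset F$ and $Z$ is inessential. If $A\subset P$, or if $A$ has one boundary curve in $P$ and one in $F$, an isotopy of $P$ reduces the intersection. Hence $Z$ is a torus, and each $A$ is an annular component of $F|y$ together with two collars in $P$. Consecutive pieces of $Z$ give adjacent annuli of $F|y$. Then $F$ is a torus, a contradiction.
\end{proof}

\begin{lemma}\label{LM2}
Let $B$ be an annulus, or a surface of genus $p$ with one boundary curve, where $1\le p\le h/2$. There is a simple manifold $M_2$ with connected boundary of genus $h$ and $g(M_2)=h+1$, and an embedding $B\subset\partial M_2$ with connected complement, that have the following property. If $\phi\colon\partial X\to\partial M_2$ is a homeomorphism carrying a subsurface $B'$ to $B$, then
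\[
g(X\cup_\phi M_2)\le\kappa(B')+1 .
\]
\end{lemma}

\begin{proof}
Take $W_2=R\times I$ as in Lemma~\ref{Lfar}, with $\chi(R)=-h$. Then $W_2$ is a handlebody of genus $h+1$, obtained from $B\times I$ by adding 1--handles away from $B\times\{0\}$. By that lemma there is a nonseparating curve $c\subset Y$ such that every path of length at most $3$ from $c$ to a meridian of $W_2$ contains a curve isotopic into $B$.

Let $M_2$ be $W_2$ with a 2--handle attached along $c$. It has a Heegaard splitting $C\cup W_2$, where $C$ is $\partial M_2\times I$ with one 1--handle attached away from $B\times I$. Every meridian of $C$ can be made disjoint from $c$ \cite{BV}. No meridian of $C$ or $W_2$ is isotopic into $B$, because $B$ is $\pi_1$--injective in both.

It follows that the splitting is strongly irreducible, so $M_2$ is irreducible and $\partial$--irreducible \cite{CG}. In particular $M_2$ is not a handlebody, and $g(M_2)=h+1$.

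Suppose $Z\subset M_2$ is an essential annulus or torus. By Lemma~\ref{Lswitch} we may assume that $Z$ meets $\partial W_2$ in essential curves, and we take their number minimal. Then $Z\cap W_2$ contains an annulus $A$, and no component of $Z\cap W_2$ or $Z\cap C$ is parallel into $\partial W_2$. If both curves of $\partial A$ were isotopic into $B$, we could move $A$ into $B\times I$ with its boundary in $B\times\{0\}$, and $A$ would be boundary parallel. So some curve $u\subset\partial A$ is not isotopic into $B$.

An incompressible annulus in a nontrivial compression body that is not parallel into $\partial_+$ misses some meridian. Applying this on both sides of $u$, we see that $u$ misses a meridian $c'$ of $C$ and a meridian $c''$ of $W_2$. The path $c,c',u,c''$ contradicts the choice of $c$. So $M_2$ is simple.

Finally, let $X=V\cup W$ realize $\kappa(B')$. The union of $V$ with the closure of $C-(B\times I)$ is a handlebody of genus $\kappa(B')+1$. Its complement in $X\cup_\phi M_2$ is $W\cup(B\times I)\cup W_2$, which is $W$ with 1--handles attached.
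\end{proof}

The last ingredient gives lower bounds on distance.

\begin{lemma}\label{LBGI}
Let $Y$ be a connected essential proper subsurface of $F$ other than an annulus or a pair of pants. Let $\mathcal C$ be a finite set of curves. Let $\mathcal C'$ be a finite set of curves, or the set of curves in $Y$ that miss a fixed essential arc of $Y$. Then there is a homeomorphism $\psi$ supported in $Y$ such that every geodesic from a curve of $\mathcal C$ to a curve of $\psi(\mathcal C')$ contains a curve that can be isotoped off $Y$.
\end{lemma}

\begin{proof}
By the bounded geodesic image theorem \cite[Theorem 3.1]{MM}, there is a uniform bound on the diameter of the projection to $Y$ of a geodesic none of whose vertices can be isotoped off $Y$. Both $\mathcal C$ and $\mathcal C'$ have bounded projections to $Y$. Take for $\psi$ a high power of a pseudo-Anosov map of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tex}]
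We will construct $M_1$ so that for every finite set $\mathcal C_1$ there is a subsurface $B'\subset F=\partial M_1$ with
\begin{equation}\label{Egoal}
\kappa(B')\le g(M_1)-1\qquad\text{and}\qquad d(\mathcal C_1,u)\ge L\ \text{ for every curve }u\subset B'.
\end{equation}
The subsurface $B'$ will have connected complement, and its type will be as in Lemma~\ref{LM2} and independent of $\mathcal C_1$.

This suffices. Take $M_2$ and $B$ from Lemma~\ref{LM2}, and a gluing map $\phi_0$ with $\phi_0(B')=B$. Apply Lemma~\ref{LBGI} to the complement of $B$ and the sets $\phi_0(\mathcal C_1)$ and $\mathcal C_2$, and put $\phi=\psi^{-1}\phi_0$. Every geodesic from $\phi(\mathcal C_1)$ to $\mathcal C_2$ contains a curve of $B$, so $d(\phi(\mathcal C_1),\mathcal C_2)\ge L$. Moreover
\[
g(M_1\cup_\phi M_2)\le\kappa(B')+1\le g(M_1)=g(M_1)+g(M_2)-h-1 .
\]

\medskip
\noindent\textbf{The logarithmic term.}
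Choose $h$ disjoint curves with connected complement in $F$, and call two of them $a_0$ and $a_1$. Take $2^{2L-1}$ parallel annuli along each of $a_0$ and $a_1$, and one annulus along each of the other curves. This gives $n=4^L+h-2$ annuli. Let $M_1$ be given by Lemma~\ref{LM1}, so that $g(M_1)+g(M_2)=2\cdot4^L+4h-4$. At the start, $g(M_1)-\kappa$ is at least the number of annuli, and the moves (c) and (d) preserve this inequality.

Delete the last $h-2$ annuli. Suppose inductively that we have $2^{2L-1-j}$ annuli along each of two disjoint curves $a_j$ and $a_{j+1}$ with connected complement $Y_j$, where $j<2L-1$. Let $a_{j+2}$ be a band sum of $a_j$ and $a_{j+1}$ along an arc in $Y_j$. By homology mod $2$, the curve $a_{j+2}$ is not peripheral in $Y_j$, and $a_{j+1}\cup a_{j+2}$ has connected complement. By Lemma~\ref{LBGI} we may choose the arc so that every geodesic from $\mathcal C_1$ to $a_{j+2}$ contains $a_j$ or $a_{j+1}$. Thus
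\[
d(\mathcal C_1,a_{j+2})\ge1+\min\{d(\mathcal C_1,a_j),\,d(\mathcal C_1,a_{j+1})\}.
\]
Apply (d) to the two annuli at the ends of the arc, then to the next two, and so on, until half of each family has been used. Then delete the remaining annuli along $a_j$. We are left with $2^{2L-2-j}$ annuli along each of $a_{j+1}$ and $a_{j+2}$, which completes the inductive step.

At the end there is one annulus along $a_{2L-1}$ and one along $a_{2L}$. Delete the former, and let $B'$ be the latter. Since $d(\mathcal C_1,a_{2L})\ge L$, condition \eqref{Egoal} holds.

\medskip
\noindent\textbf{The linear term.}
Suppose $L\le h-3$, and put $p=\lfloor h/2\rfloor$. Apply Lemma~\ref{LM1} to $h$ annuli with connected complement. Then $g(M_1)=3h-1$ and $g(M_1)+g(M_2)=4h$. Delete $h-p$ of the annuli, and attach bands to the others to obtain a subsurface $Z_0$ of genus $p$ with one boundary curve. By (a) and (c), $\kappa(Z_0)\le g(M_1)-p$.

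Given $Z_j$, let $Y_j$ be the closure of its complement, and obtain $Z_{j+1}$ by cutting $Y_j$ along a nonseparating arc. For even $j$, the surface $Y_j$ has one boundary curve. For odd $j$ it has two, and we choose an arc joining them. So $Z_j$ has genus $p$ and one boundary curve for every even $j$. For such $j$, the surface $Y_{j+1}$ is $Z_j$ with a band attached, and $Z_{j+2}$ is $Y_{j+1}$ cut along an arc. By (a) and (b), $\kappa(Z_{j+2})\le\kappa(Z_j)+1$.

The arc meets every boundary curve of $Y_j$, so no curve of $Z_{j+1}$ is isotopic into $Z_j$. By Lemma~\ref{LBGI} we may choose the arc so that every geodesic from $\mathcal C_1$ to a curve of $Z_{j+1}$ contains a curve of $Z_j$. By induction, every curve of $Z_j$ has distance at least $j$ from $\mathcal C_1$. Since $2p-2\ge h-3\ge L$, the subsurface $B'=Z_{2p-2}$ satisfies \eqref{Egoal}.
\end{proof}

\end{document}
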